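\documentclass[prl,amsmath,amssymb,nofootinbib,twocolumn]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{The Shore--Johnson Axioms without the Product Rule Have Exactly Two Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In Refs.~\cite{prl,reply}, Press\'e, Ghosh, Lee and Dill argued from the axioms of Shore and Johnson (SJ) \cite{shore} that unbiased inference of a distribution $\{p_i\}$ from a prior $\{q_i\}$ requires maximizing
\begin{equation}
H=-\sum_i p_i\ln(p_i/q_i).
\label{H}
\end{equation}
We call this rule MaxEnt. Their argument rests on the \emph{product rule}: separate data on two systems with independent priors must give a posterior that factorizes. Tsallis objected that strongly correlated systems lie outside the SJ hypotheses \cite{tsallis}. Uffink \cite{uffink} and Jizba and Korbel \cite{jk19} showed that a weaker reading of system independence admits the R\'enyi and Tsallis entropies. Most recently, Jizba and Korbel \cite{jk26} split the product rule into two demands. One is \emph{marginal consistency}: treating two systems jointly must not change what is inferred about each. The other is that the posterior be uncorrelated. They accept the first as the content of the SJ axiom, and hold the second responsible for selecting Eq.~(\ref{H}).

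We show here that the second demand can be dropped. We also drop differentiability, continuity, and the assumption that there is an entropy to maximize. Exactly two rules survive. One is MaxEnt, and the other is discontinuous in the data.

A \emph{system} is a finite set $X$ with a strictly positive prior $q$. As in SJ, \emph{data} are a nonempty closed convex set $C$ of distributions on $X$, for example those obeying some equalities or inequalities on expectation values. Systems $(X,q)$ and $(Y,r)$ combine into $(X\times Y,q\otimes r)$. We write $C\wedge D$ for the set of all joint distributions, correlated or not, with marginals in $C$ and $D$. A \emph{rule} assigns to each system and each set of data a posterior $N(C)\in C$. The axioms are as follows.
\begin{itemize}
\item[A1.] \emph{Uniqueness.} The posterior is unique, and further data that it already satisfies do not change it: if $N(C)\in C'\subset C$, then $N(C')=N(C)$.
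\item[A2.] \emph{Permutation invariance.} A bijection of states that carries prior to prior and data to data carries posterior to posterior.
\item[A3.] \emph{Maximality.} If there is no constraint, the posterior is the prior.
\item[A4.] \emph{Marginal consistency.} The marginals of $N(C\wedge D)$ are $N(C)$ and $N(D)$.
\item[A5.] \emph{Subset independence.} Suppose the data fix every $p_i$ outside a subset $S$, leave positive probability for $S$, and otherwise say only that $p(\cdot|S)\in C$. Then the posterior conditioned on $S$ is the posterior $N(C)$ of the system $(S,q(\cdot|S))$.
\end{itemize}
A1 is automatic if $N(C)$ is the unique maximizer on $C$ of any functional. A5 is the part of the SJ axiom that concerns a single subset.

To describe the second rule, put $x_i=p_i/q_i$. Call $p\in C$ \emph{fair} if no member of $C$ raises a probability $p_i$ without lowering some $p_j$ with $x_j\le x_i$. We check below that each $C$ has exactly one fair point. It is found by making the smallest $x_i$ as large as possible, then the second smallest, and so on. The \emph{maximin} rule selects this point.

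\stmt{Theorem 1}{A rule satisfies A1--A5 if and only if it is MaxEnt or maximin. Of these two, only MaxEnt depends continuously on the data.}

If we do ask for the absence of correlations, one instance is enough, and subset independence is no longer needed.

\stmt{Theorem 2}{Let a rule satisfy A1--A4. Take two coins with uniform priors, each reported to fall heads with probability $\theta$. If the posterior leaves them uncorrelated for a single $\theta\notin\{0,\frac12,1\}$, then the rule is MaxEnt for all systems and all data.}

Both theorems also hold when only uniform priors are admitted, as in Refs.~\cite{jk19,jk26}, because every construction below preserves that class.

Earlier derivations assume more. Paris and Vencovsk\'a \cite{pv} use versions of A1 and A4 and no functional, but add continuity and an independence principle that is a case of the product rule. Csisz\'ar \cite{csiszar} assumes continuity and further axioms, such as product consistency or transitivity. Tr\'esor, van de Laar and de Vries \cite{tresor} assume invariance under reweighting. Maximin itself is the max--min fairness of network theory \cite{bg}. Hawes \cite{hawes} tested it against the principles of Ref.~\cite{pv} and characterized it within a class of ``partly linear'' rules. We claim no novelty for the fact that the two rules satisfy the axioms; the new result is that no other rule does. A choice between a sum and maximin also arises, from different axioms, in social choice \cite{dg}.

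The proof has three parts. Its use of replicas goes back to Tikochinsky, Tishby and Levine \cite{ttl}, who took the replicas to be independent. The passage from exchangeable replicas to Gibbs mixtures follows Diaconis and Freedman \cite{df}. Its closest precedent is the theorem of Sandomirskiy, Sung, Tamuz and Wincelberg \cite{sstw} that monotone, continuous choice rules with consistent marginals are mixtures of logit rules. There the payoffs, which play the part of Lagrange multipliers, are given. Here only constraints are given, and neither monotonicity nor continuity is assumed.

\medskip
First, we determine what A1--A4 say about a single expectation value. By A2 and induction, A4 holds for any number of systems, grouped in any way. By A1,
\begin{equation}
N(C)\in C',\ \ N(C')\in C\ \ \Longrightarrow\ \ N(C)=N(C'),
\label{compare}
\end{equation}
since both posteriors then equal $N(C\cap C')$.

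\stmt{Lemma 1}{Let $\bar C$ be the set of distributions on $X^n$ whose $n$ marginals have their average in $C$. Then $N(\bar C)=N(C\wedge\dots\wedge C)$, and all its marginals equal $N(C)$.}

\pf By A2, $N(\bar C)$ is symmetric in the $n$ copies, so each of its marginals lies in $C$. Now apply A1 and A4. \epf

With no entropy available, we need a substitute for its gradient. Call a vector $d\ne0$ \emph{improving at $p$} if it is a positive multiple of $N(C')-p$ for some data $C'$ that contain $p$.

\stmt{Lemma 2}{If $d_1,\dots,d_k$, with $k\ge1$, are improving at $p=N(C)$, then $p+d_1+\dots+d_k\notin C$.}

\pf We start with a claim. \emph{If $C_1,\dots,C_n$ contain $p=N(C)$ and the average of the $N(C_j)$ lies in $C$, then every $N(C_j)$ equals $p$.} Indeed, $N(C_1\wedge\dots\wedge C_n)$ has marginals $N(C_j)$, so it lies in $\bar C$. Also $N(\bar C)$ has all marginals equal to $p$, so it lies in $C_1\wedge\dots\wedge C_n$. The two coincide by Eq.~(\ref{compare}), which proves the claim.

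Next let $p\in C'$ and $u=N(C')\ne p$, and let $y\neq p$ lie on the segment $[p,u]$. We show that $z=N([p,y])$ equals $y$. Otherwise $z\ne u$, and $z+(u-z)/n\in[p,y]$ for large $n$. Apply the claim to the data $[p,y]$ and their posterior $z$, with $C_1=C'$ and $C_2=\dots=C_n=\{z\}$. It gives $u=z$, a contradiction.

Hence, for small $\epsilon>0$, each $y_j=p+\epsilon d_j$ is the posterior for $[p,y_j]$. If $p+\sum_jd_j$ were in $C$, the average of the $y_j$ would be in $C$ by convexity. The claim would then give $d_j=0$. \epf

By A3, $q-p$ is improving at every $p\ne q$. A violated inequality therefore becomes tight: for any real function $f$ and $\av{f}_q<c\le\max f$,
\begin{equation}
N(\av{f}\ge c)=N(\av{f}=c).
\label{half}
\end{equation}
Indeed, if the posterior on the left had $\av{f}>c$, a small step toward $q$ would contradict Lemma 2. So it has $\av f=c$, and A1 applies.

\stmt{Lemma 3}{If $p=N(\av f=c)$ and $f_i=f_j$, then $p_i/q_i=p_j/q_j$.}

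\pf Adjoin a system $(Y,r)$ with no constraint, and let $P$ be the joint posterior. We first show that $P=p\otimes r$. Adjoin $n$ such copies of $Y$ instead. By A3 and A4, the copies have joint law $r^{\otimes n}$, and $X$ together with any one copy has law $P$. Let $F$ be the frequency of $y$ among the copies, and let $1_l$ indicate that $X$ is in state $l$. Then
\[
|P(l,y)-p_lr_y|=|\av{1_l\,(F-r_y)}|\le n^{-1/2}
\]
for every $n$, so $P=p\otimes r$.

Now take $Y=\{i,j\}$ and $r=q(\cdot|Y)$. Exchanging the two states $(i,j)$ and $(j,i)$ preserves the prior and the data. By A2, $p_ir_j=p_jr_i$. \epf

An \emph{observable} will mean a nonconstant integer-valued function on a system. Its Gibbs distributions are $G^f_a(i)\propto q_ie^{af_i}$. We extend them by continuity to $a=\pm\infty$, where they equal the prior conditioned on $f$ being largest or smallest. For a probability measure $\mu$ on $[-\infty,\infty]$, put $V_f(\mu)=\int\av{f}_{G^f_a}\,d\mu(a)$.

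\stmt{Lemma 4}{For each observable $f$ and each $c\in[\min f,\max f]$, there is a unique probability measure $\mu$ on $[-\infty,\infty]$ such that, on $X^n$ and for every $n$,}
\begin{equation}
N\big(\av{f_{i_1}+\dots+f_{i_n}}=nc\big)=\int (G^f_a)^{\otimes n}\,d\mu(a).
\label{mix}
\end{equation}

\pf Call the left side $P_n$. It is exchangeable by A2, and it is a marginal of $P_{n+1}$ by Lemma 1 and A4. De Finetti's theorem \cite{hs} says that any such sequence has the form $P_n=\int u^{\otimes n}d\nu(u)$ for a unique probability measure $\nu$ on the distributions on $X$.

Put $w_i=u_i/q_i$, and for a word $\omega=i_1\dots i_m$ put $W_\omega=w_{i_1}\cdots w_{i_m}$. Let $\omega$ and $\omega'$ have the same length $m$ and the same total of $f$. Then $\omega\omega$, $\omega\omega'$ and $\omega'\omega'$ have equal totals, so Lemma 3 on $X^{2m}$ gives $\int(W_\omega-W_{\omega'})^2d\nu=0$. In particular, let $f$ be smallest at $l$ and largest at $h$. For $\nu$-almost every $u$ and every $j$,
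\[
w_j^{\,f_h-f_l}=w_l^{\,f_h-f_j}\,w_h^{\,f_j-f_l},
\]
with $0^0=1$. Thus $w_l$ and $w_h$ are not both zero, and $u=G^f_a$ with $e^{a(f_h-f_l)}=w_h/w_l$. The map $a\mapsto G_a^f$ is continuous and injective, so $\mu$ exists and is unique. \epf

Let $M_f$ be the set of measures obtained as $c$ varies. Since $V_f(\mu)=c$, the map $V_f$ is a bijection from $M_f$ onto $[\min f,\max f]$. The endpoints come from the point masses $\delta_{\pm\infty}$. By A1 and A3, the value $\av f_q$ comes from $\delta_0$.

\stmt{Lemma 5}{The set $M_f=M$ is the same for all systems and all observables. On $M$, each $V_g$ is a continuous, strictly increasing function of each $V_f$. Moreover, $M$ is invariant under $a\mapsto sa$ for every rational $s\ne0$.}

\pf Take $f$ on $X$ and $g$ on $Y$, and put $h=f+g$ on $X\times Y$. Then $G_a^h=G_a^f\otimes G_a^g$. Let $\mu\in M_h$. By A1, the posterior (\ref{mix}) for $h$ is unchanged if we specify its expected totals of $f$ and of $g$ separately. Taking marginals and using A4 gives $\mu\in M_f\cap M_g$.

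Suppose that $\mu,\mu'\in M_h$ satisfy $V_f(\mu)>V_f(\mu')$ and $V_g(\mu)<V_g(\mu')$. Take two copies of $X\times Y$, with data $C$ stating that $\av h=V_h(\mu)$ on the first and $\av h=V_h(\mu')$ on the second. By A4, the four means of $P=N(C)$ are
\[
\big(V_f(\mu),\,V_g(\mu),\,V_f(\mu'),\,V_g(\mu')\big).
\]
Consider other data that fix, at their values under $P$, each mean of $g$ and the average of the two means of $f$. By A4 and Lemma 1, their posterior makes the two means of $f$ equal. So some direction $d_1$, improving at $P$, changes the four means by $(-1,0,1,0)$. Exchanging the roles of $f$ and $g$ gives an improving $d_2$ that changes them by $(0,1,0,-1)$. For small $\epsilon>0$, $P+\epsilon d_1+\epsilon d_2$ is a convex combination of three distributions, and it satisfies $C$. This contradicts Lemma 2.

Therefore, along $M_h$, both $V_f$ and $V_g$ are nondecreasing functions of their sum $V_h$. This makes them $1$-Lipschitz in $V_h$, so each takes every value between its extremes at $\delta_{\pm\infty}$. Since $V_f$ is injective on $M_f$, and $V_g$ on $M_g$, we get $M_f=M_h=M_g$ and the second assertion.

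Finally, for an integer $k\ne0$, the data $\av{kf}=kc$ and $\av f=c$ coincide, while $G^{kf}_a=G^f_{ka}$. So $a\mapsto ka$ maps $M$ onto itself. \epf

Second, we show that a single sharp temperature in $M$ forces MaxEnt for all data. We still use only A1--A4.

\stmt{Lemma 6}{If measures $\mu_n\in M$ converge weakly to $\delta_b$ with $b$ finite, then $\delta_b\in M$.}

\pf Fix $f$, and choose $\mu\in M$ with $V_f(\mu)=V_f(\delta_b)$. Then $V_f(\mu_n)\to V_f(\mu)$. By Lemma 5, $V_g(\mu)=\lim V_g(\mu_n)=V_g(\delta_b)$ for every observable $g$. Let $g$ indicate one state of a uniform system with $m+1$ states. Its Gibbs mean is $1/(1+mt)$, where $t=e^{-a}$. The function
\[
\frac{(t-e^{-b})^2}{(1+t)(1+2t)}
\]
is a linear combination of a constant and these means for $m=1,2$. Its integral against $\mu$ thus equals its value at $a=b$, which is zero. It is positive everywhere else on $[-\infty,\infty]$, so $\mu=\delta_b$. \epf

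\stmt{Lemma 7}{If $\delta_b\in M$ for one finite $b\ne0$, the rule is MaxEnt.}

\pf By Lemmas 5 and 6, $\delta_a\in M$ for every real $a$. For a strictly positive distribution $u\ne q$, define
\[
K_u=\Big\{p:\ \sum_i(p_i-u_i)\ln(u_i/q_i)\ge0\Big\}.
\]
Call $u$ \emph{rational} if $u_i\propto q_ie^{g_i}$ with all $g_i$ rational. Such a $u$ is $G^f_a$ for an observable $f$ and some $a>0$. Equations (\ref{half}) and (\ref{mix}) then give $N(K_u)=u$.

Suppose that $C$ contains a strictly positive distribution. The maximizer $p^*$ of $H$ on $C$ is then strictly positive. If $p^*=q$, we are done by A1 and A3. Otherwise $C\subset K_{p^*}$, and $p^*$ also maximizes $H$ on $K_{p^*}$. By A1, it suffices to show that $p=N(K_{p^*})$ equals $p^*$.

If it does not, strict concavity of $H$ shows that at $u=(p+p^*)/2$,
\begin{equation}
\sum_i(p_i-u_i)\ln(u_i/q_i)>0.
\label{strict}
\end{equation}
Rational distributions are dense, and $K_{p^*}$ is a convex set of full dimension in the simplex. So Eq.~(\ref{strict}) also holds for some rational $u\in K_{p^*}$. Now $N(K_u)=u\in K_{p^*}$ and $N(K_{p^*})=p\in K_u$. Equation (\ref{compare}) gives $p=u$, contradicting Eq.~(\ref{strict}).

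For general $C$, let $S$ be the set of states that $C$ does not force to have probability zero. By convexity, some member of $C$ is positive on all of $S$. Combine $X$ with $(S,q(\cdot|S))$, and consider two sets of data. In one, the first marginal lies in $C$. In the other, the first marginal is supported on $S$ and the second lies in $C$. Swapping the coordinates on $S\times S$, and fixing all other states, preserves the prior and exchanges these data. By A2 and A4, the posterior for $C$ on $X$ equals the posterior for $C$ on $S$. The latter is the MaxEnt posterior by the previous case. \epf

Theorem 2 follows at once. Let $f$ indicate heads, and put $\theta(a)=1/(1+e^{-a})$. By Lemma 1, the posterior of the two coins is Eq.~(\ref{mix}) with $n=2$ and $c=\theta$. Their covariance is therefore the variance of $\theta(a)$ under $\mu$. If it vanishes, then $\mu=\delta_b$ with $\theta(b)=\theta$, and Lemma 7 applies.

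\medskip
Third, we add subset independence and prove Theorem 1. There are two cases.

Suppose that some $\mu\in M$ has a finite point $b\ne0$ in its support. Take the posterior (\ref{mix}) given by $\mu$ for $n+m$ coins. Let $S$ be the event that the last $m$ coins show a specified sequence with $k$ heads. It has positive probability, and conditioning on it gives $\int(G_a^f)^{\otimes n}d\mu_m(a)$, where
\[
d\mu_m(a)\propto\theta(a)^k\,[1-\theta(a)]^{m-k}\,d\mu(a).
\]
By A1, we may add to the data the posterior probabilities of all states outside $S$. The remaining constraint says that, given $S$, the expected number of heads among the first $n$ coins is $nV_f(\mu_m)$. By A5, the conditioned posterior is the posterior for that constraint. This holds for all $n$, so $\mu_m\in M$.

Now let $m\to\infty$ with $k/m\to\theta(b)$. The $m$th root of the weight $\theta(a)^k[1-\theta(a)]^{m-k}$ converges uniformly to a continuous function whose only maximum is at $b$. Every neighborhood of $b$ has positive $\mu$-measure, so the $\mu_m$-measure of its complement decays exponentially. Thus $\mu_m\to\delta_b$, and the rule is MaxEnt by Lemmas 6 and 7.

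In the remaining case, every $\mu\in M$ is supported on $\{-\infty,0,\infty\}$. No such $\mu$ gives weight to both infinities. If one did, $V_g(\mu)-V_g(\delta_0)$ would be positive for the indicator $g$ of one state in a large uniform system, and negative for the indicator of the other states. This contradicts Lemma 5. So for each observable $f$ and $\av f_q<c\le\max f$, there is $w\in(0,1]$ with
\begin{equation}
N(\av f=c)=(1-w)\,q+w\,q(\cdot\,|f=\max f).
\label{two}
\end{equation}

Let $p$ be any distribution, let $x_i=p_i/q_i$, and let $e_i$ be the unit vector of state $i$. For distinct states and any integer $L\ge2$, the following directions are improving at $p$:
\begin{align}
&e_i-e_j&&\text{if }x_i<x_j,\label{da}\\
&(e_i-e_j)+(L-1)(e_k-e_j)&&\text{if }x_i<x_j\le x_k.\label{db}
\end{align}
The second is a version of Hammond's equity principle \cite{hammond}.

For (\ref{da}), fix all probabilities outside $\{i,j\}$ at their values under $p$. By A3 and A5, the posterior makes the two ratios equal, so it moves probability from $j$ to $i$.

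For (\ref{db}), fix all probabilities outside $S=\{i,j,k\}$. Fix also the conditional mean of $f=(0,L-1,L)$ on $S$. These data form a segment through $p$ parallel to (\ref{db}). Since $x$ and $f$ increase together on $S$, the conditional mean exceeds its prior value. By A5 and Eq.~(\ref{two}), the posterior has equal ratios at $i$ and $j$. As $x_i<x_j$, it is reached from $p$ by a positive multiple of (\ref{db}).

We can now show that $p=N(C)$ is fair. Otherwise there are $p+d\in C$ and a state $i$ such that $d_i>0$, and $x_j>x_i$ whenever $d_j<0$. Write
\[
d=\sum_{j:\,d_j<0}\ \sum_{k:\,d_k>0}t_{jk}(e_k-e_j),\qquad
t_{jk}=\frac{2|d_j|\,d_k}{\sum_l|d_l|}.
\]
Fix $j$. The terms with $x_k<x_j$, including $k=i$, are improving by (\ref{da}). To each other term add $t_{jk}(e_i-e_j)/(L-1)$, which makes it improving by (\ref{db}). Subtract the same vectors from the term $k=i$. Its coefficient stays positive when $L$ is large. Thus $d$ is a sum of improving directions, contradicting Lemma 2. The rule is therefore maximin.

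It remains to check the two rules. MaxEnt satisfies A1--A3 directly and A5 by the chain rule. It satisfies A4 because, for given marginals, their product maximizes $H$.

For maximin, arrange the ratios $x_i$ in increasing order and maximize this list lexicographically over the compact set $C$. A maximizer is fair, since a small step in a direction violating fairness would increase the list. Suppose two different points were fair. Among their ratios on the states where they differ, take the smallest, say $x_i$ of the point $p$. The other point raises $p_i$, and it lowers $p_j$ only where $x_j>x_i$. This contradicts the fairness of $p$, so the fair point is unique. A1--A3 follow from the definition. So does A5, because conditioning on $S$ multiplies all ratios on $S$ by the same factor.

For A4, let $u$ and $v$ be fair in $C$ and $D$, with priors $q$ and $r$. Put $x_i=u_i/q_i$ and
\[
T(s)=\sum_lq_l\min(x_l,s),\quad \tau_i=T(x_i),\quad A_t=\{i:\tau_i>t\}.
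\]
The function $T$ increases strictly from $0$ to $1$ on $[0,\max x]$. Substituting $t=T(s)$ gives $u=\int_0^1q(\cdot|A_t)\,dt$. Define $\sigma_j$ and $B_t$ from $v$ in the same way. Then $P=\int_0^1q(\cdot|A_t)\otimes r(\cdot|B_t)\,dt$ has marginals $u$ and $v$, and
\[
\frac{P_{ij}}{q_ir_j}=\int_0^{\min(\tau_i,\sigma_j)}\frac{dt}{q(A_t)\,r(B_t)}.
\]
These ratios are ordered exactly as the \emph{levels} $\min(\tau_i,\sigma_j)$. Suppose a member of $C\wedge D$ raises $P_{ij}$ and lowers no entry of equal or smaller level. By symmetry, assume $\tau_i\le\sigma_j$. Every row $l$ with $x_l\le x_i$ consists of such entries. The first marginal therefore raises $u_i$ and lowers no such $u_l$, contradicting the fairness of $u$. So $P$ is fair, and A4 holds.

Finally, the unique maximizer of a continuous functional depends continuously on $C$ in the Hausdorff distance, by compactness. This covers MaxEnt. For maximin, take three states with a uniform prior, $f=(0,1,1+\epsilon)$ and $\av f=5/6$. The data vary continuously with $\epsilon$. The fair point tends to $(\frac16,\frac16,\frac23)$ as $\epsilon\downarrow0$, but it is $(\frac16,\frac5{12},\frac5{12})$ at $\epsilon=0$. This completes the proof of Theorem 1.

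\medskip
It follows that any continuous entropy with unique maximizers that obeys A2--A5 gives the same posteriors as Eq.~(\ref{H}). In particular, \emph{every R\'enyi or Tsallis entropy of index $\alpha>0$, $\alpha\ne1$, violates marginal consistency}. These entropies select the minimizer of $\sum_iq_ix_i^\alpha/(\alpha-1)$. This rule is continuous and obeys A1--A3 and A5. To see that it differs from MaxEnt, let $f$ take the values $0,1,2$, and fix $\av f$ slightly above its prior value. By stationarity, the ratio $x$ at $f=1$ is the power mean of order $\alpha-1$ of the unequal ratios at $f=0$ and $f=2$. That mean increases strictly with $\alpha$, and MaxEnt gives order zero.

Reference~\cite{jk26} reports a numerical violation at $\alpha=3/2$. It finds marginal consistency at $\alpha=2$, provided an affine solution is nonnegative. Without this proviso, $\alpha=2$ fails too. Take uniform priors and $\av i=10/7$ on the states $i=0,1,2$. The middle state gets probability $1/3$. Now add an unrelated coin that falls heads with probability $6/7$. The joint posterior is $(1,2,3)/7$ on heads and $(0,0,1)/7$ on tails. Indeed, this meets the constraints and has the optimal form $\max\{0,(i\pm1)/7\}$. The report about the coin has moved the middle probability to $2/7$.

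Reference~\cite{jk26} leaves open whether shifting the index can restore marginal consistency for discrete data. An index $\alpha_n$ depending on the number $n$ of states cannot. With uniform priors, adjoin an unconstrained system of $m$ states. By symmetry, the marginal on the first system is its maximizer for the index $\alpha_{nm}$. The power-mean test and A4 then force $\alpha_n=\alpha_{nm}=\alpha_m$ for $n,m\ge3$. On two states the index has no effect. The rule thus has a fixed index, which must be $1$.

None of A1, A4 and A5 can be omitted from Theorem 1. The Tsallis rules violate only A4. The average of the MaxEnt and maximin posteriors violates only A1. For A5, maximize $H(p')+\frac12H(p'')$ over pairs whose average lies in $C$, and return that average. This obeys A1--A3. It obeys A4 because replacing each member of a pair by the product of its marginals separates the problem. For one constraint it gives $\frac12(G_a^f+G_{2a}^f)$, a superstatistical distribution \cite{bc}, so it is neither of our two rules.

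\medskip
In short, the case for Eq.~(\ref{H}) does not depend on forbidding correlations. Our results concern finite systems, and A4 applies only when the prior factorizes. They do not address correlated priors or the continuous heat-bath models of Ref.~\cite{jk26}. Within this setting, system independence need only say that data on one system do not alter inferences about another. The remaining axioms then leave MaxEnt and maximin, and continuity removes maximin. The product rule and the existence of an entropy both follow as consequences.

\end{document}
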